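\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Statistics of Imperfect Gluing Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A slightly asymmetric system which is driven through a gluing bifurcation meets several homoclinic bifurcations instead of one. Their number and type are shown to obey a limit law when the stationary point is a saddle-focus with a transcendental saddle index greater than one. On a logarithmic scale the familiar sequence of three bifurcations occurs for exactly half of all small imperfections, and each stable orbit of the Farey hierarchy appears for a fraction which is an explicit power of one half. The number of bifurcations is finite with density one, but its mean is infinite.
\end{abstract}
\maketitle

\section{Introduction}

Many nonlinear systems are designed to have a reflection symmetry, and none has it exactly. For stationary states the consequences are well understood \cite{GS}. A pitchfork bifurcation comes apart, and shrinking the imperfection changes the scale of the resulting diagram but not its form. We shall see that a global bifurcation can behave quite differently.

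In a gluing bifurcation \cite{CGT} two mirror-image periodic orbits, with codes `0' and `1', become homoclinic to the same stationary point and are replaced by one large orbit. Glendinning, Abshagen and Mullin \cite{GAM} proposed an imperfection theory for this transition and used it to interpret measurements on an electronic oscillator. In their basic picture an imperfect system meets three homoclinic bifurcations, with codes `0', `1' and `01' (or `10'). They noted that when the leading stable eigenvalues are complex the outcome depends on the path taken through parameter space, and that a typical path misses most of the regions in which more complicated orbits coexist. They did not determine which regions are met, or how often.

The possible orbits are known when the saddle index exceeds one. Turaev and Shil'nikov \cite{TS} and Gambaudo, Glendinning and Tresser \cite{GGT} showed that there are at most two periodic orbits at each parameter value, with codes organised by the Farey tree. Small perturbations of a gluing bifurcation can produce these complicated orbits \cite{GG}, and the two-parameter diagram for a saddle-focus contains a nested hierarchy of further double loops (see \cite{SSTC,HS}). Later work has treated resonant saddles \cite{Ghrist}, period adding in contracting maps \cite{GAK} and secondary homoclinic orbits in the symmetric Shil'nikov case \cite{XPS}. These results describe what can happen. To our knowledge none of them gives the frequency of a code along imperfect paths, or decides whether such a path typically meets finitely many bifurcations.

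Our aim is to answer both questions for smooth flows in any dimension. We show that the bifurcations on a path form a binary tree which, as the imperfection tends to zero, is distributed as a \emph{critical} branching process with dependent offspring. The results are described in section~\ref{results} and proved in section~\ref{theory}.

\section{The imperfect system}
\label{results}

\subsection{The flow}

Consider a $C^\infty$ family of flows in three or more dimensions with parameters $p=(\mu,\epsilon)$ and a stationary point $O$. When $\epsilon=0$ the flows commute with a linear involution $\sigma$ which fixes $O$. We make the following assumptions at $p=0$.

(H1) The point $O$ has one unstable eigenvalue, $\lambda_2>0$, and a simple non-real pair of leading stable eigenvalues, $\lambda_1$ and $\bar\lambda_1$. All other eigenvalues have real part less than ${\rm Re}\,\lambda_1$. We write
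\[
\delta=-\frac{{\rm Re}\,\lambda_1}{\lambda_2},\quad
\omega=\frac{|{\rm Im}\,\lambda_1|}{\lambda_2},\quad
\chi=\arctan\frac{\omega}{\delta}.
\]
On the leading stable plane $\sigma$ commutes with a rotation, so it acts as multiplication by $\kappa=\pm1$.

(H2) The two unstable separatrices, $\Gamma_0$ and $\Gamma_1$, are homoclinic and are exchanged by $\sigma$. They do not lie in the strong stable manifold, and along them the extended unstable manifold is transverse to the stable manifold. These two generic conditions are automatic in three dimensions.

(H3) Let $\xi_j$ be the signed distance from the stable manifold at which $\Gamma_j$ first returns, measured on sections exchanged by $\sigma$ and taken positive on the side which leads to $\Gamma_1$. Then $(\xi_0,\xi_1)$ are local coordinates in the parameter plane.

Since $\xi_0=-\xi_1$ when $\epsilon=0$, we may redefine $\mu$ and multiply $\epsilon$ by a constant so that
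\begin{equation}
\xi_1=-\mu,\qquad \xi_0=\mu+\epsilon h(\mu,\epsilon),\qquad h(0,0)=1 .
\label{split}
\end{equation}
The \emph{path} with imperfection $\epsilon>0$ is the family $|\mu|\le\mu_*$, where $\mu_*$ is small and fixed and $\epsilon\ll\mu_*$. Negative $\epsilon$ is treated by exchanging the labels 0 and 1. Only orbits in a fixed small neighbourhood of $\Gamma_0\cup\Gamma_1\cup O$ are considered. Except in section~\ref{other}, the saddle index satisfies $\delta>1$.

\subsection{Bifurcation set}

The code of an orbit lists the loops which it follows. The rotation number of a periodic orbit is the proportion of 1s in its code.

A \emph{node} is a pair of words $(A,B)$. The root is $(01,1)$, in generation $0$, and the children of $(A,B)$ are $(AB,B)$ and $(A,BA)$. This is the Farey construction. Each rational $r\in(\frac12,1)$ is the rotation number of $AB$ for exactly one node. That node is in generation $s(r)-3$, where $s(r)$ is the sum of the partial quotients in the continued fraction of $r$.

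\medskip\noindent{\bf Proposition 1.} {\it For every small $\epsilon>0$ there is a tree of nodes ${\cal T}(\epsilon)$, containing the root, with the following properties.

(a) The homoclinic orbits on the path are `0' and the words which occur in the nodes of ${\cal T}(\epsilon)$. Each word $W$ occurs at a single parameter value $\mu_W$.

(b) Call $g=\mu_A-\mu_B$ the gap of a node of ${\cal T}(\epsilon)$, and call the node open if $g>0$ and closed otherwise. Both children of an open node belong to ${\cal T}(\epsilon)$, and neither child of a closed node does.

(c) The periodic orbits on the path are `0', `1', `01' and the orbits $AB$ for the open nodes. All are stable. If $g<0$ then the periodic orbits $A$ and $B$ coexist for $\mu_A<\mu<\mu_B$.}
\medskip

This is a one-parameter form of the known description \cite{TS,GGT,SSTC}. If there are $\ell$ open nodes, the number of homoclinic orbits on the path is
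\[
N(\epsilon)=2\ell+3 .
\]
The basic picture of \cite{GAM} has $\ell=0$.

\subsection{Imperfect gluing bifurcation}

The tree does not settle down as $\epsilon\to0$, so we ask how often each outcome occurs. The (logarithmic) \emph{density} of a set $E$ of imperfections is
\[
\lim_{L\to\infty}\frac1L\,{\rm Leb}\{s\in[0,L]:e^{-s}\in E\}.
\]

\noindent{\bf Theorem.} {\it Assume (H1)--(H3), and let $\delta>1$ be transcendental.

(i) For each rational $r\in(\frac12,1)$, the set of $\epsilon$ whose path contains a stable periodic orbit of rotation number $r$ has density
\begin{equation}
2^{\,2-s(r)} .
\label{law}
\end{equation}

(ii) For each $\ell\ge0$ the set where $N=2\ell+3$ has a density $d_\ell>0$. The first two values are
\[
d_0=\frac12,\qquad
d_1=\begin{cases}(\pi-\chi)/4\pi,&\kappa=1,\\ \chi/4\pi,&\kappa=-1.\end{cases}
\]

(iii) We have $\sum d_\ell=1$, so the set where $N=\infty$ has density zero. However, $\sum\ell d_\ell=\infty$, and there is a constant $C$ such that for $J\ge2$
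\begin{equation}
\frac1{4J}\le\sum_{\ell\ge J}d_\ell\le\frac{C}{\ln J}.
\label{tail}
\end{equation}

(iv) Each node $v$ in generation $n$ has a monic integer polynomial $P_v$ of degree $n+1$, given by (\ref{poly}) below, with the following property. Outside a set of $\epsilon$ of arbitrarily small upper density, $|g_v|/\epsilon^{P_v(\delta)}$ is bounded away from zero and infinity whenever $v\in{\cal T}(\epsilon)$.}
\medskip

For example, `011' appears with density $\frac12$, in a gap of order $\epsilon^\delta$. The orbits `0111' and `01101' each appear with density $\frac14$, in gaps of order $\epsilon^{\delta^2}$ and $\epsilon^{\delta^2+\delta-1}$ respectively. The densities (\ref{law}) do not depend on the eigenvalues, the dimension or the form of the imperfection.

Only countably many $\delta$ are excluded. Moreover, the statements about generations up to $n$ need only that $1,\delta,\dots,\delta^n$ be rationally independent. In particular $d_0=\frac12$ for every $\delta>1$.

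\section{Theory}
\label{theory}

\subsection{The return map}

We use the standard normal form near $O$ \cite[Part I, Appendix A]{SSTC}, chosen so that $\sigma$ acts linearly when $\epsilon=0$, as in \cite{LT}. Let $x$ be the unstable coordinate. Let $\Sigma_0$ and $\Sigma_1=\sigma\Sigma_0$ be small discs transverse to the returning loops, with coordinates $(x,y)$ centred on the loops. The local stable manifold is $x=0$. Points with $x<0$ follow $\Gamma_0$ to $\Sigma_0$, and points with $x>0$ follow $\Gamma_1$ to $\Sigma_1$.

The passage past $O$ is given in \cite[Part II, Eq.~(13.4.13)]{SSTC}; see also \cite{LT}. For either sign of $x$, and with $u=|x|$, the leading stable coordinates are scaled in proportion to $u^\delta$ and rotated through $-\omega\ln u$ plus a constant. The errors, and the other stable coordinates, are $o(u^\delta)$. The return from $\Sigma_i$ to $\Sigma_j$ is therefore
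\begin{equation}
f_j=q_j(p)+u^{\delta(p)}V_{ij}(\omega(p)\ln u,y,p)+E_{ij}.
\label{map}
\end{equation}
Here $q_j$ is the first return of $\Gamma_j$, and $V_{ij}$ is a combination of the cosine and sine of its first argument with smooth coefficients. The remainder satisfies $\partial_x^k\partial_{y,p}^lE_{ij}=o(u^{\delta(p)-k})$ for $k+l\le2$.

Let $F_{ij}(u)$ be the $x$ component of the middle term of (\ref{map}) at $y=0$, $p=0$. By (H2),
\[
F_{11}(u)=F(u)=c\,u^\delta\cos(\omega\ln u+\phi),\qquad c>0 .
\]
The symmetry multiplies the leading stable coordinates by $\kappa$ and reverses $x$, so
\begin{equation}
F_{01}=\kappa F,\qquad F_{10}=-\kappa F,\qquad F_{00}=-F .
\label{signs}
\end{equation}
Note also that
\[
F'(u)=c\sqrt{\delta^2+\omega^2}\;u^{\delta-1}\cos(\omega\ln u+\phi+\chi).
\]

Extend $f_j$ to both discs by setting $f_j=q_j$ where $x$ is zero or has the wrong sign. Since $\delta>1$, the extension is $C^1$ in $(x,y,p)$. By shrinking the discs and $\mu_*$ we can arrange that $f_j$ maps into $\Sigma_j$ and that
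\begin{equation}
|f_j-q_j|\le k|x|,\quad \|Df_j\|\le k,\quad |\partial_\mu(f_j-q_j)|\le k,
\label{contr}
\end{equation}
where $k\le1/100$ is as small as we please.

For a word $W=w_1\dots w_n$ put $T_W=f_{w_n}\circ\dots\circ f_{w_2}$, which is the identity if $n=1$. Let $q_W=T_W(q_{w_1})$, and let $\xi_W(\mu)$ be the $x$ coordinate of $q_W$. By (\ref{contr}) and the chain rule, $\partial_\mu q_W$ is bounded uniformly in $W$. Hence, for small $k$, every word ending in 1 satisfies
\begin{equation}
|\xi_W+\mu|=O(k\mu_*),\qquad -1.1\le\partial_\mu\xi_W\le-0.9 .
\label{mono}
\end{equation}
Each such $\xi_W$ has exactly one zero on the path, which we call $\mu_W$. By (\ref{split}), $\xi_0$ also has exactly one zero.

\subsection{The basic picture}

We now prove Proposition 1. The method is the usual renormalisation of a pair of words, as in \cite{GPTT,GGT}.

Fix $\mu$. Suppose that $A$ begins with 0 and $B$ begins with 1, and put $R=\max(|\xi_A|,|\xi_B|)$. Call the pair \emph{valid} if every proper nonempty prefix $W$ of $A$ or $B$ has $|\xi_W|>2R$, with the sign required by the next letter. The pair $(0,1)$ is always valid.

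For a valid pair, (\ref{contr}) shows that a point with $0<|x|\le2R$ follows $A$ if $x<0$ and $B$ if $x>0$. It arrives within $k|x|$ of $q_A$ or $q_B$, so again $|x|\le2R$. The itineraries of both separatrices are thus made of complete blocks $A$ and $B$. There are three cases.

\emph{Case 1: $\xi_A>0$ and $|\xi_B|\le\xi_A/4$.} Then $(AB,B)$ is valid. Indeed, its value of $R$ is at most $(\frac14+k)R<R/2$. The prefix $A$ has $\xi_A=R$. A prefix $AW$, with $W$ a proper prefix of $B$, has $|\xi_{AW}-\xi_W|\le kR$, and so has the correct sign and modulus greater than $R$.

\emph{Case 2: $\xi_B<0$ and $|\xi_A|\le|\xi_B|/4$.} In the same way $(A,BA)$ is valid, and $R$ is at least halved.

\emph{Case 3: neither of these.} If $\xi_A>0$ then $|\xi_B|>R/4$, and if $\xi_B<0$ then $|\xi_A|>R/4$. The error in the arrival point is at most $2kR<R/4$. So if $\xi_A>0>\xi_B$ the blocks alternate, and both separatrices tend to a stable orbit $AB$. If $\xi_A$ and $\xi_B$ are both positive they tend to a stable orbit $B$, and if both are negative to a stable orbit $A$. Finally suppose that $\xi_A\le0\le\xi_B$. If $\xi_A=0$ then $\Gamma_0$ is homoclinic with code $A$. If $\xi_A<0$ then the block $A$ maps the strip $2\xi_A\le x<0$ into itself, and $\Gamma_0$ tends to a stable orbit $A$. The same holds for $\Gamma_1$ and $B$.

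Every periodic orbit attracts a separatrix. To see this, take its point $z$ with least $|x|$, lying on side $j$. Then $q_j$ is within $k|x(z)|$ of $f_j(z)$, so it has the same itinerary and converges to the orbit. Case 3 therefore lists all the periodic and homoclinic orbits.

Start from $(0,1)$ and replace the pair whenever Case 1 or Case 2 holds. If this never stops then $R\to0$, so neither separatrix tends to a periodic orbit. A homoclinic separatrix has only finitely many returns, so its code must then be a word of all sufficiently late pairs.

It remains to find which pairs are reached as $\mu$ varies. For $(0,1)$, equation (\ref{split}) shows that Case 2 is impossible and that Case 1 holds for $|\mu|\le\epsilon/8$. Case 3 supplies the homoclinic orbit `0' and the periodic orbits `0', `1' and `01'.

In every node both words end in 1. By (\ref{mono}), Cases 1 and 2 can occur only if $g=\mu_A-\mu_B>0$. When $g>0$, the inequalities of Case 1 hold for $|\mu-\mu_B|\le g/8$, and those of Case 2 for $|\mu-\mu_A|\le g/8$. Since $|\xi_{AB}(\mu_B)|\le k\xi_A(\mu_B)$, the gap of $(AB,B)$ has modulus at most $2kg$. The same bound holds for the other child, and the gap of the root has modulus at most $2k\epsilon$.

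Define ${\cal T}(\epsilon)$ by rule (b). As $6k<\frac18$, induction shows that each of its nodes is reached at every $\mu$ within $2|g|$ of the interval between $\mu_A$ and $\mu_B$. No other node is ever reached. Validity at $\mu_A$ and $\mu_B$ gives the homoclinic orbits in (a). Case 3 applies at the midpoint of an open gap and throughout a negative gap, and this gives (c). \hfill$\square$

\subsection{Scaling of the gaps}

To approximate the gaps, attach to every node two \emph{slopes} $a,b$ and a number $\hat g$. At the root
\begin{equation}
(a,b,\hat g)=(F'(\epsilon),\,1,\,\kappa F(\epsilon)).
\label{root}
\end{equation}
With $u=|\hat g|$, the children of $(A,B)$ receive
\begin{equation}
\begin{split}
(AB,B):&\quad (abF'(u),\;b,\;bF(u)),\\
(A,BA):&\quad (a,\;abF'(u),\;aF(u)).
\end{split}
\label{rec}
\end{equation}
Define the phases $\theta_*=\omega\ln\epsilon+\phi$ and $\theta_v=\omega\ln|\hat g_v|+\phi$.

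\medskip\noindent{\bf Lemma 1.} {\it Fix a node $v$ and $\beta>0$. Let $\epsilon\to0$ through values for which every ancestor of $v$ has $\hat g>0$, and for which $|\cos\theta|\ge\beta$ and $|\cos(\theta+\chi)|\ge\beta$ at $\theta_*$ and at the phase of every ancestor. Then $v\in{\cal T}(\epsilon)$ for small $\epsilon$, and $g_v/\hat g_v\to1$.}
\medskip

\emph{Proof.} The moduli of all the quantities in (\ref{root}) and (\ref{rec}) which concern us are comparable to fixed powers of $\epsilon$. The slopes are bounded, and a child has $\hat g'=O(\hat g^\delta)=o(\hat g)$.

Let ${\bf e}$ be the row vector which extracts the $x$ component. Suppose that $p$, $y$ and $u$ are $O(\epsilon)$ and that $u$ exceeds a fixed power of $\epsilon$. Then $|p|\ln u\to0$, so on the side where $f_j$ is the true return map (\ref{map}) gives
\begin{equation}
\begin{split}
&f_j-q_j=O(u^\delta),\qquad Df_j=O(u^{\delta-1}),\\
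&{\bf e}(f_j-q_j)=F_{ij}(u)+o(u^\delta),\\
&{\bf e}Df_j={\rm sgn}(x)F_{ij}'(u)\,{\bf e}+o(u^{\delta-1}).
\end{split}
\label{local}
\end{equation}
Also, for $\mu=O(\epsilon)$ the slope in (\ref{mono}) is $-1+o(1)$.

We prove by induction that $g\sim\hat g$ and that
\begin{equation}
\begin{split}
{\bf e}DT_A&=\kappa a({\bf e}+o(1)),\qquad \|DT_A\|=O(|a|),\\
{\bf e}DT_B&=b({\bf e}+o(1)),\qquad\ \ \|DT_B\|=O(|b|).
\end{split}
\label{ind}
\end{equation}
These estimates are to hold uniformly when $\mu-\mu_B=O(\hat g)$ and the argument is within $O(\hat g)$ of $q_0$ (for $T_A$) or $q_1$ (for $T_B$). At the root $T_A=f_1$ is evaluated at $x\sim\epsilon$ and $T_B$ is the identity, so the claim follows from (\ref{split}), (\ref{signs}) and (\ref{local}).

Consider the child $(AB,B)$ of an open node. At $\mu=\mu_B$ we have $\xi_A\sim\hat g$. Hence $f_1(q_A)-q_1$ is $O(\hat g^\delta)$, and its $x$ component is asymptotic to $F(\hat g)$. The mean value theorem for $T_B$ gives $\xi_{AB}(\mu_B)\sim bF(\hat g)$, and so
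\[
\mu_{AB}-\mu_B\sim bF(\hat g).
\]
Next, $T_{AB}=T_B\circ f_1\circ T_A$. In the range required for the child, $T_A$ takes values with $x\sim\hat g$, and $f_1$ maps these to within $O(\hat g^\delta)$ of $q_1$. The chain rule, (\ref{local}) and (\ref{ind}) give
\[
{\bf e}DT_{AB}=\kappa abF'(\hat g)({\bf e}+o(1)),
\]
together with the corresponding bound on the norm.

For the child $(A,BA)$ we work at $\mu=\mu_A$, where $\xi_B\sim-\hat g$, and use $F_{10}=-\kappa F$. The same steps give $\xi_{BA}(\mu_A)\sim-aF(\hat g)$, so that $\mu_A-\mu_{BA}\sim aF(\hat g)$. They also give ${\bf e}DT_{BA}=abF'(\hat g)({\bf e}+o(1))$ and the bound on the norm. These results agree with (\ref{rec}). \hfill$\square$

\subsection{Random phases}

Each of $a$, $b$ and $\hat g$ is a power of $\epsilon$ multiplied by a function of earlier phases. Call the exponents $P^a$, $P^b$ and $P$. At the root they are $(\delta-1,0,\delta)$, and by (\ref{rec}) the children have
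\begin{equation}
(P^*,\,P^b,\,P^b+\delta P),\qquad (P^a,\,P^*,\,P^a+\delta P),
\label{poly}
\end{equation}
where $P^*=P^a+P^b+(\delta-1)P$.

Each node has a \emph{new} slope, created with the node, and an \emph{old} slope inherited from its parent. At the root the new slope is $a$. By induction, in generation $n$ both $P$ and the exponent of the new slope are monic integer polynomials in $\delta$ of degree $n+1$. The exponent of the old slope has degree at most $n$.

Let $m_v$ be the coefficient of $\delta^n$ in $P_v$. Call the child which inherits the new slope of $v$ its \emph{leading} child. By (\ref{poly}), the leading child has $m=m_v+1$ and the other child has $m=m_v$.

Now put
\[
t_j=\omega\delta^j\ln\epsilon\pmod{2\pi},\qquad j=0,1,2,\dots
\]
Since the polynomials have integer coefficients, $\omega P_v(\delta)\ln\epsilon$ is an integer combination of the $t_j$ modulo $2\pi$. We have $\theta_*=t_0+\phi$. Induction in (\ref{rec}) shows that, for $v$ in generation $n$, the quantities $a/\epsilon^{P^a}$, $b/\epsilon^{P^b}$ and $\hat g/\epsilon^{P}$ are functions of $t_0,\dots,t_n$. It follows that, modulo $2\pi$,
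\begin{equation}
\theta_v=t_{n+1}+\psi_v(t_0,\dots,t_n),
\label{phase1}
\end{equation}
and that a child $w$ of $v$ has
\begin{equation}
\begin{split}
\theta_w={}&t_{n+2}+m_wt_{n+1}+\omega\ln|\cos(t_{n+1}+\psi_v)|\\
&+\tilde\psi_w(t_0,\dots,t_n).
\end{split}
\label{phase2}
\end{equation}

Let the $t_j$ now be \emph{independent uniform random variables}, and let ${\cal F}_n$ be the $\sigma$-algebra generated by $t_0,\dots,t_n$. By (\ref{phase1}), $\theta_v$ is uniform given ${\cal F}_n$, so almost surely none of the cosines vanishes. Define a random tree by rule (b) with $\hat g$ in place of $g$.

This tree gives the densities for the flow. Fix $n$, and consider the set in the torus of $(t_0,\dots,t_n)$ on which $\cos\theta$ and $\cos(\theta+\chi)$ are nonzero at $\theta_*$ and at all nodes before generation $n$. This set is open and has full measure. It splits into finitely many open sets, one for each pattern of open and closed nodes up to generation $n$. On a compact subset of any one of them, Lemma 1 shows that ${\cal T}(\epsilon)$ has that pattern for all small $\epsilon$.

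The numbers $\omega,\omega\delta,\dots,\omega\delta^n$ are rationally independent. By the Kronecker--Weyl theorem, $(t_0,\dots,t_n)$ is therefore equidistributed on the torus as $\ln\epsilon\to-\infty$. Each pattern thus occurs with lower density at least its probability. The probabilities sum to one, so the densities exist and are equal to them. Lemma 1, applied on the same compact subsets, also proves part (iv) of the theorem.

The root is open when $\kappa\cos\theta_*>0$, which has probability $\frac12$. A child of an open node $v$ is open when $\cos\theta_v$ has the sign of the slope which that child inherits. This has conditional probability $\frac12$. A given node of generation $n$ is therefore in the tree and open with probability $2^{-n-1}$. With Proposition 1(c), this proves (i).

The event that there are $\ell$ open nodes is decided by generation $\ell$, so $d_\ell$ exists and equals its probability. For uniform $\theta$ the signs of $\cos\theta$ and $\cos(\theta+\chi)$ have the distribution
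\begin{equation}
(+,+),\,(-,-):\ \frac{\pi-\chi}{2\pi};\qquad (+,-),\,(-,+):\ \frac{\chi}{2\pi}.
\label{patterns}
\end{equation}
An open node whose slopes have opposite signs has exactly one open child. If the signs agree it has none or two, each with probability $\frac12$. Thus $d_1$ is half the probability that $\kappa\cos\theta_*>0$ and $\cos(\theta_*+\chi)>0$, which is the value stated.

By (\ref{patterns}) the sign of each new slope can be prescribed, together with the sign of $\cos\theta$, with positive probability. So a chain of $\ell-1$ open nodes with opposite slopes, followed by one with agreeing slopes and no open child, has positive probability. Hence $d_\ell>0$, and (ii) is proved.

\subsection{Termination of the cascade}

Let $Z_n$ be the number of open nodes in generation $n$ of the random tree. Then
\begin{equation}
Z_{n+1}-Z_n=\sum_v\frac{{\rm sgn}\,a_v+{\rm sgn}\,b_v}{2}\,{\rm sgn}\cos\theta_v ,
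\label{incr}
\end{equation}
where the sum is over those nodes. So $Z_n$ is a martingale with mean $\frac12$, and $Z_{n+1}\le2Z_n$.

A critical branching process with independent offspring dies out by a classical argument \cite{AN}. Here, however, a whole generation is controlled by the single variable $t_{n+1}$. The terms in (\ref{incr}) might cancel for ever, and we must rule this out. The first step is to show that nodes with different $m$ rarely have nearly equal phases.

\medskip\noindent{\bf Lemma 2.} {\it There is a constant $C_0=C_0(\omega)$ such that, for every integer $m\ne0$, all real $\psi,\psi',\psi''$ and $0<\eta<1$, the function
\[
\Phi(t)=mt+\omega\ln\left|\frac{\cos(t+\psi)}{\cos(t+\psi')}\right|+\psi''
\]
of a uniform $t\in[0,2\pi)$ lies within $\eta$ of $\pi\mathbb Z$ with probability at most $C_0\eta^{1/5}$.}
\medskip

\emph{Proof.} Let $K(t)=\cos(t+\psi)\cos(t+\psi')$, which equals $\frac12\cos(2t+\psi+\psi')$ plus a constant. Then
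\[
\Phi'=m\,\frac{K-K_0}{K},\qquad K_0=\frac{\omega\sin(\psi-\psi')}{m}.
\]
Given $0<\beta<1$, discard the $t$ for which $|K|<\beta$ or $|K-K_0|<\beta$. They have measure $O(\beta^{1/2})$. What remains is a bounded number of intervals, on each of which
\[
\beta|m|\le|\Phi'|\le(1+\omega/\beta)|m|.
\]
On such an interval $\Phi$ is monotone and comes within $\eta$ of $O(|m|/\beta)$ points of $\pi\mathbb Z$. Each point accounts for a length at most $2\eta/(\beta|m|)$. The probability is therefore $O(\beta^{1/2}+\eta/\beta^2)$, and we take $\beta=\eta^{2/5}$. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it There is a constant $C_1>0$ with the following property. If $Z_n=z\ge1$, then the probability $Q$, given ${\cal F}_n$, that $Z_j\ne z$ for some $n<j\le n+z+1$ is at least $e^{-C_1z}$.}
\medskip

\emph{Proof.} All probabilities are conditional on ${\cal F}_n$. Let $M_n$ be the set of open nodes of generation $n$ with the largest $m$. Let $M_{j+1}$ be the set of open leading children of $M_j$. The nodes of $M_j$ share one value of $m$, and every other open node of generation $j$ has a smaller value. Let $\Delta_j$ be the contribution of $M_j$ to $Z_{j+1}-Z_j$ in (\ref{incr}).

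We first show that some $\Delta_j$ is reasonably likely to be nonzero. Choose $v_n\in M_n$, and let $v_{j+1}$ be the leading child of $v_j$. By (\ref{patterns}), each step has conditional probability at least $\rho=\chi/2\pi$ of making $v_{j+1}$ open with slopes of equal sign. With probability at least $\rho^{z+1}$ this happens for all $j=n,\dots,n+z$.

On this event both children of $v_j$ are open for $n<j\le n+z$, and one of them is not leading. Thus $|M_{j+1}|\le|M_j|+\Delta_j-1$. If $Z_{n+1}=z$ and all these $\Delta_j$ vanished, then $M_{n+z+1}$ would be empty, although it contains $v_{n+z+1}$. Hence
\begin{equation}
\rho^{z+1}\le Q+\sum_{j=n+1}^{n+z}\Pr(Z_{j-1}=Z_j=z,\ \Delta_j\ne0).
\label{spine}
\end{equation}

We next show that the other nodes can rarely cancel $\Delta_j$. Given ${\cal F}_{j-1}$ with $Z_{j-1}=z$, the tree has $2z$ nodes in generation $j$. By (\ref{phase2}), the phase difference of two of them with different $m$ is a function of $t_j$ of the form in Lemma 2. So, except with probability $2C_0z^2\eta^{1/5}$, all such pairs have phases at least $\eta$ apart modulo $\pi$.

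Suppose that this is so and that $Z_j=z$, and condition on ${\cal F}_j$. Both $\Delta_j$ and $\Delta_j'=Z_{j+1}-Z_j-\Delta_j$ are step functions of $t_{j+1}$ which change sign under a shift by $\pi$. Cut the circle at the zeros of $\cos\theta_v$ for the $z$ open nodes. This gives at most $2z$ arcs. Call an arc long if its length is at least $\eta/2z$, so that the others have total length less than $\eta$.

If $\Delta_j+\Delta'_j\ne0$ on some long arc, then $Z_{j+1}\neq z$ with probability at least $\eta/4\pi z$. Suppose instead that the sum vanishes on every long arc. The cuts between two successive long arcs are less than $\eta$ apart, so they either all come from $M_j$ or all come from other nodes. One of $\Delta_j$ and $\Delta_j'$ therefore takes the same value on the two arcs, and hence so does the other. Thus $\Delta_j$ has the same value on all long arcs. The shift by $\pi$ permutes these arcs, so the value is zero. In either case
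\[
\Pr(\Delta_j\ne0\,|\,{\cal F}_j)\le\eta+\frac{4\pi z}{\eta}\Pr(Z_{j+1}\ne z\,|\,{\cal F}_j).
\]
Substituting in (\ref{spine}) gives
\[
\rho^{z+1}\le Q+z\left(2C_0z^2\eta^{1/5}+\eta+\frac{4\pi z}{\eta}\,Q\right).
\]
Take $\eta=e^{-C_2z}$, with $C_2$ so large that the terms without $Q$ total at most $\rho^{z+1}/2$ for all $z\ge1$. The lemma follows. \hfill$\square$
\medskip

We can now prove (iii). Fix $J\ge2$, and let $\tau$ be the first $n$ for which $Z_n=0$ or $Z_n\ge J$. The martingale stopped at $\tau$ is integer valued and bounded by $2J$. Its increments are orthogonal, so the expected number of times it changes is at most $4J^2$. By Lemma 3, each block of $J$ steps which begins before $\tau$ contains a change with conditional probability at least $e^{-C_1J}$. Therefore
\[
{\rm E}\,\tau\le4J^3e^{C_1J}.
\]
Optional stopping gives ${\rm E}\,Z_\tau=\frac12$. Since $Z_\tau$ is either zero or in $[J,2J)$,
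\[
\frac1{4J}\le\Pr(Z_\tau\ge J)\le\frac1{2J}.
\]

Let $\Lambda=\sum Z_n$ be the total number of open nodes. Then $\Pr(\Lambda\ge J)\ge1/4J$. If $Z_\tau=0$ then $\Lambda\le J\tau$, so Markov's inequality gives
\[
\Pr(\Lambda\ge I)\le\frac1{2J}+\frac{4J^4e^{C_1J}}{I}.
\]
For large $I$ take $J=\lfloor(\ln I)/2C_1\rfloor$. This shows that $\Pr(\Lambda\ge I)\le C/\ln I$. Hence $\Lambda$ is almost surely finite, $\sum d_\ell=1$, and (\ref{tail}) holds. The set where $N=\infty$ lies in the set where $N\ge2J+3$, whose density $1-\sum_{\ell<J}d_\ell$ tends to zero. Finally, $\sum\ell d_\ell=\sum_n{\rm E}\,Z_n=\infty$. This completes the proof of the theorem. \hfill$\square$

\subsection{Relationship with experiment}

The theorem makes predictions for any system with $\delta>1$ whose asymmetry can be tuned. The root changes from open to closed, or back, each time $\epsilon$ is reduced by a factor which tends to $e^{\pi/\omega}$. When it is closed there is hysteresis between `1' and `01', and when it is open the orbit `011' lies between them. A finite tree with $\ell$ open nodes has $\ell+1$ closed ones. Their gaps are nonzero with density one, so hysteresis is typically present without any saddle--node bifurcation. The gaps shrink very quickly, and only the first few generations are likely to be resolved unless $\delta$ is close to one.

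The oscillator in \cite{GAM} was interpreted with $\delta<1$, so the theorem does not describe those data. That regime is considered next.

\subsection{Other cases}
\label{other}

If $\delta>1$ and $\lambda_1$ is real, the proof of Proposition 1 still applies, since it uses only (\ref{split}) and (\ref{contr}). The leading terms of the return map then have fixed signs, and the mechanism above is absent.

In the two-sided case, $\delta<1$, it was suggested in \cite{GAM} that a path may cross the two-loop homoclinic curves several times. The standard analysis of the Shil'nikov wiggle \cite{GlSp,XPS} gives the number of crossings directly.

\medskip\noindent{\bf Proposition 2.} {\it Assume (H1)--(H3) with $\delta<1$. As $\epsilon\to0$, each of the homoclinic orbits `01' and `10' occurs at
\[
\frac{\omega}{\pi\delta}\ln\frac1\epsilon+O(1)
\]
points of the path.}
\medskip

\emph{Proof.} Parametrise the relevant part of the path by $u=\xi_0>0$ for `01', and by $u=-\xi_1>0$ for `10'. By (\ref{split}) and (\ref{map}) the homoclinic condition is $\epsilon h\mp u+O(u^{\delta/2})=0$, so $u$ is at least a constant times $\epsilon^{2/\delta}$. In this range $|p|\ln u$ is small. Dividing the condition by $u^\delta$ and putting $s=\ln u$, we obtain
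\[
H(s)=\epsilon e^{-\delta s}(1+r_1)\pm\kappa c\cos(\omega s+\phi)+r_2=0 .
\]
Here $r_1$ and $r_2$ are uniformly small in $C^2$ when $\mu_*$ and $\epsilon$ are small.

There are no zeros where $\epsilon e^{-\delta s}>2c$. Where $\epsilon e^{-\delta s}$ is below a suitable small constant there is one zero in each half period $\pi/\omega$, and this range has length $\delta^{-1}\ln(1/\epsilon)+O(1)$. The remaining range has bounded length, and on it $H''+\omega^2H>0$. By Sturm comparison $H$ has at most two zeros in any subinterval shorter than $\pi/\omega$, so this range contributes $O(1)$ zeros. \hfill$\square$

\section{Conclusion}

An imperfect gluing bifurcation at a saddle-focus with $\delta>1$ has no single limiting bifurcation diagram, but for transcendental $\delta$ it has a limiting distribution of diagrams. Each generation of the Farey tree doubles the number of possible orbits and halves the frequency of each. Because of this balance every code is seen for a positive fraction of imperfections and the mean number of bifurcations diverges, although a typical path meets only finitely many. As in \cite{GAM}, no particular model equations are needed.

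Three questions remain. The bounds in (\ref{tail}) do not fix the decay rate of $d_\ell$. For algebraic $\delta$ the phases satisfy linear relations, and the later generations may follow a different law. Finally, our statements concern density as $\epsilon\to0$, and we have not shown that the imperfections with $N=\infty$ have zero Lebesgue measure.

\begin{thebibliography}{99}
\bibitem{GS} M. Golubitsky and D. G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory}, Vol.~I (Springer, 1985).
\bibitem{CGT} P. Coullet, J.-M. Gambaudo and C. Tresser, C. R. Acad. Sci. Paris S\'er. I {\bf 299}, 253 (1984).
\bibitem{GAM} P. Glendinning, J. Abshagen and T. Mullin, Phys. Rev. E {\bf 64}, 036208 (2001); arXiv:nlin/0103054.
\bibitem{TS} D. V. Turaev and L. P. Shil'nikov, Dokl. Akad. Nauk SSSR {\bf 290}, 1301 (1986).
\bibitem{GGT} J.-M. Gambaudo, P. Glendinning and C. Tresser, Nonlinearity {\bf 1}, 203 (1988).
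\bibitem{GG} J.-M. Gambaudo \emph{et al.}, Stable cycles with complicated structure, J. Physique Lett. {\bf 46}, 653 (1985).
\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics}, Parts I and II (World Scientific, 1998 and 2001).
\bibitem{HS} A. J. Homburg and B. Sandstede, in \emph{Handbook of Dynamical Systems}, Vol.~3 (Elsevier, 2010), p.~379.
\bibitem{Ghrist} R. W. Ghrist, Int. J. Bifurcation Chaos {\bf 10}, 2141 (2000).
\bibitem{GAK} A. Granados, Ll. Alsed\`a and M. Krupa, SIAM Rev. {\bf 59}, 225 (2017); arXiv:1407.1895.
\bibitem{XPS} T. Xing, K. Pusuluri and A. L. Shilnikov, Chaos {\bf 31}, 073143 (2021); arXiv:2104.11314.
\bibitem{LT} D. Li and D. V. Turaev, Discrete Contin. Dyn. Syst. {\bf 37}, 4399 (2017); arXiv:1512.01280.
\bibitem{GPTT} J.-M. Gambaudo, I. Procaccia, S. Thomae and C. Tresser, Phys. Rev. Lett. {\bf 57}, 925 (1986).
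\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching Processes} (Springer, 1972).
\bibitem{GlSp} P. Glendinning and C. Sparrow, J. Stat. Phys. {\bf 35}, 645 (1984).
\end{thebibliography}
\end{document}
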